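# Stable states and partial tipping in a heterogeneous world of any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial heterogeneity allows a bistable system to tip in only part of its domain. A complete list of the resulting stable states has so far been available in one space dimension. We give such a list for scalar reaction–diffusion models with S-shaped local dynamics and weak diffusion, on compact domains of any dimension. The level set of the local Maxwell point cuts the domain into cells. Outside a null set of parameter values, the stable equilibria correspond one-to-one to the independent sets of a finite graph formed by these cells. Each is hyperbolic, and its recovery rate is comparable to the square root of the diffusion coefficient if it has an interface. We also determine exactly which region tips under monotone forcing. This gives a necessary and sufficient condition for tipping to be partial.

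## 1 Introduction

Abrupt change in ecosystems and climate subsystems is usually described by a model with two alternative states [1, 2]. If the system extends over a heterogeneous region, different locations need not switch together [3].

Bastiaansen, Dijkstra and von der Heydt [4] studied this in bistable reaction–diffusion models. They found *coexistence states*, in which the two states occupy different regions, and *partial tipping* between such states. Their evidence consists of numerical bifurcation diagrams and a formal construction in one dimension, which they present as non-rigorous. They also asked how the severity of a tipping event can be determined in advance.

On an interval, Angenent, Mallet-Paret and Peletier [5] classified the stable solutions for a cubic nonlinearity with small diffusion. Recent work on multi-front patterns [6] and on steering tipping pathways [7] is also one-dimensional. In higher dimensions, the literature mainly constructs particular solutions. Fife and Greenlee [8] obtained stable layers along closed hypersurfaces. Del Pino [9], Dancer and Yan [10] and Sourdis [11] treated general interfaces and locally minimizing solutions. Unstable and clustered layers exist as well [12, 13]. These constructions do not say whether other stable states exist, or how many share one limiting pattern.

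In this paper, we classify all stable states in every dimension. Interfaces may meet the boundary, and the local dynamics may be monostable in part of the domain, which is what triggers tipping. For cubic nonlinearities, the existence part of our result is essentially contained in [8–11]. To our knowledge, completeness, uniqueness, the bounds on the recovery rate of every stable state, and the tipping rule are new in this generality.

The main obstacle is that a stable solution need not a priori resemble a planar front near an interface. Indeed, non-planar stable solutions of the limiting equation exist from dimension eight on [14]. We show that it is planar *on average*, with the principal eigenfunction as weight. This suffices to exclude folds, and the classification then follows from monotonicity in the parameter.

Section 2 states the results, Section 3 applies them, and Section 4 discusses their scope. The proofs are in the appendices.

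## 2 Theory

Let $\Omega$ be a compact connected smooth Riemannian manifold of dimension $n\ge1$, possibly with boundary. Examples are the closure of a smooth bounded domain and the sphere. We consider

$$
y_t=\varepsilon^2\Delta y+f(y,x;\mu)\ \text{ in }\Omega,\qquad \partial_n y=0\ \text{ on }\partial\Omega. \tag{1}
$$

For an equilibrium $y$, let $L=\varepsilon^2\Delta+f_y(y,x;\mu)$, and let $\lambda$ be the lowest Neumann eigenvalue of $-L$. We call $\lambda$ the *recovery rate*, and call $y$ *stable* if $\lambda\ge0$. This includes every Lyapunov stable equilibrium.

### 2.1 Local dynamics

We assume throughout that each location has an S-shaped bifurcation diagram.

**(S)** The function $f$ is smooth and $f_\mu>0$. Its zero set is a graph $\mu=m(y,x)$, where $m$ is smooth and $m\to\pm\infty$ as $y\to\pm\infty$, uniformly in $x$. For each $x$, the function $m_y(\cdot,x)$ has exactly two zeros, both simple.

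There are then two local fold values $\mu_B(x)<\mu_A(x)$. A lower state $y_A(x;\mu)$ exists for $\mu<\mu_A(x)$, and an upper state $y_B(x;\mu)$ exists for $\mu>\mu_B(x)$. At both, $f_y<0$. Where both exist, they are separated by an unstable zero $y_U$, and we set

$$
J(x;\mu)=\int_{y_A}^{y_B}f(y,x;\mu)\,dy .
$$

We have $J_\mu=\int_{y_A}^{y_B} f_\mu\,dy>0$, and $J$ is negative near $\mu_B$ and positive near $\mu_A$. Its unique zero is the local *Maxwell point* $\mu_M(x)$, a smooth function with $\mu_B<\mu_M<\mu_A$.

### 2.2 Coexistence states

Fix $\mu$ and let $M=\{x:\mu_M(x)=\mu\}$. We call the components of $\Omega\setminus M$ *cells*. A cell $P$ on which $\mu_M<\mu$ *favours* $B$. A cell $N$ on which $\mu_M>\mu$ *favours* $A$. Two cells are *adjacent* if their closures meet.

A cell is *free* if the state it does not favour exists on its whole closure. This means $\min_{\bar P}\mu_A>\mu$ or $\max_{\bar N}\mu_B<\mu$, respectively.

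We call $\mu$ *regular* if

- it is a regular value of $\mu_M$ and of $\mu_M|_{\partial\Omega}$, and
- $\min_{\bar P}\mu_A\ne\mu$ and $\max_{\bar N}\mu_B\neq\mu$ for all such cells $P$ and $N$.

Almost every $\mu$ is regular. The first condition is covered by Sard's theorem. The second can fail only at local extreme values of $\mu_A$ or $\mu_B$, which are countable.

The regular values form an open set. Along an interval of them, the finitely many cells move by an isotopy, and adjacency and freeness do not change. We identify cells along such an interval.

Let $\sigma$ assign a state $A$ or $B$ to each cell. A cell is *reversed* if it receives the state it does not favour. We call $\sigma$ a **pattern** if its reversed cells are free and pairwise non-adjacent. Patterns therefore correspond to the independent sets, including the empty set, of the adjacency graph of the free cells. We order patterns cellwise, with $A<B$.

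The *interface* $\Gamma_\sigma$ is the part of $M$ between cells with different states. Let $Y_\sigma=y_{\sigma(C)}$ on each cell $C$, extended continuously across $M\setminus\Gamma_\sigma$.

**Theorem 1.** *Let $I=[\mu_-,\mu_+]$ be an interval of regular values. There are $\varepsilon_0,c,C>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and $\mu\in I$.*

1. *Equation (1) has exactly one stable equilibrium $y_\sigma(\cdot;\mu)$ for each pattern $\sigma$, and no other stable equilibria. As $\varepsilon\to0$, $y_\sigma\to Y_\sigma$ uniformly on compact subsets of $\{(x,\mu):\mu\in I,\ x\notin\Gamma_\sigma(\mu)\}$.*
2. *The recovery rate of $y_\sigma$ satisfies $c\varepsilon\le\lambda\le C\varepsilon$ if $\Gamma_\sigma\neq\emptyset$, and $\lambda\ge c$ if $\Gamma_\sigma=\emptyset$.*
3. *Each $y_\sigma$ is smooth and strictly increasing in $\mu$. Moreover, $y_\sigma\le y_\tau$ if and only if $\sigma\le\tau$.*
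4. *Every solution of (1) with continuous initial data between $y_\sigma(\cdot;\mu_-)$ and $y_\sigma(\cdot;\mu_+)$ converges to $y_\sigma(\cdot;\mu)$.*

In particular, no stable branch has a tipping point in $I$.

### 2.3 Partial tipping

We now let $\mu$ increase in time. It may cross any number of non-regular values.

**Theorem 2.** *Let $\mu_0<\mu_1$ be regular. Let $\sigma$ be a pattern at $\mu_0$, and let $B_0$ be the union of its cells in state $B$. At $\mu_1$, define $\tau$ by assigning $B$ to exactly those cells that meet*

$$
B_0\cup\{x:\mu_A(x)<\mu_1\}.
$$

*Then $\tau$ is a pattern. For all sufficiently small $\varepsilon$, and every nondecreasing $C^1$ forcing with $\mu(0)=\mu_0$ and $\mu(t)\to\mu_1$, the solution of (1) starting at $y_\sigma(\cdot;\mu_0)$ converges uniformly to $y_\tau(\cdot;\mu_1)$.*

The outcome does not depend on the rate of forcing. For decreasing forcing, interchange $A$ and $B$ and reverse the inequalities.

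**Corollary 3.** *Suppose that $\mu_0<\min\mu_M$ and that the domain starts in state $A$. Then the cells in state $B$ at $\mu_1$ make up the set $\{\theta<\mu_1\}$, where*

$$
\theta(x)=\inf_{\gamma}\ \max\Big\{\mu_A(\gamma(0)),\ \max_{0\le s\le1}\mu_M(\gamma(s))\Big\}
$$

*and $\gamma$ runs over all paths in $\Omega$ with $\gamma(1)=x$. The final state is a coexistence state exactly when $\min\mu_A<\mu_1<\max\mu_M$. Hence the first tipping event is partial if and only if*

$$
\max_\Omega\mu_M>\min_\Omega\mu_A. \tag{2}
$$

This is Theorem 2 with $B_0=\emptyset$. Indeed, $\theta(x)<\mu_1$ says that the component of $\{\mu_M<\mu_1\}$ containing $x$ has a point where $\mu_A<\mu_1$.

## 3 Example conceptual models

In all examples, $\mu$ is regular and $\varepsilon$ is sufficiently small.

### 3.1 Cubic models

The prototype in [4] is $f=y-y^3+\mu+g(x)$. With $\mu_*=2/(3\sqrt3)$, we have

$$
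\mu_M=-g,\qquad \mu_A=\mu_*-g,\qquad\mu_B=-\mu_*-g.
$$

By (2), the first tipping event is partial exactly when $\max g-\min g>\mu_*$. This holds on every domain and in every dimension.

For $g=\frac12\cos\pi x$ on $[-1,1]$, the non-regular values are $\pm\frac12$ and $\pm(\frac12-\mu_*)$. On the five intervals that they delimit, there are exactly $1,2,1,4,1$ stable equilibria. Two of the four are not even in $x$.

The Fife–Greenlee nonlinearity $(1-y^2)(y-a(x))$, with $|a|<1$, satisfies (S) after adding $\mu$. At $\mu=0$ we have $J=-\frac43a$, so the cells are the nodal domains of $a$, and all are free. On an interval where $a$ has $j$ zeros, all simple and interior, the graph is a path on $j+1$ vertices. The number of stable states is then the Fibonacci number $F_{j+3}$, in agreement with [5].

### 3.2 A two-dimensional landscape

On the torus $(\mathbb R/2\pi\mathbb Z)^2$, take the prototype with $g=\alpha(\cos jx_1+\cos jx_2)$, where $j$ is a positive integer and $0<4\alpha<\mu_*$. For $0<|\mu|<2\alpha$, the cells are $j^2$ islands and one connected background, and all are free. The graph is a star, so there are exactly $2^{j^2}+1$ stable equilibria. Condition (2) fails, so increasing forcing from the all-$A$ state never ends in a coexistence state.

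### 3.3 Energy balance on the sphere

Consider an energy balance model on $S^2$ whose local dynamics satisfy (S), with $B$ the warm state. Suppose that $\mu_M$ depends only on latitude and increases from the equator to each pole. If $M$ consists of two circles, the cells are a tropical band and two polar caps.

There are then at most five stable climates: ice-free, fully glaciated, two ice caps, a northern cap only, and a southern cap only. Which of these exist is decided by which cells are free. No zonal symmetry of the solution is assumed; it follows from uniqueness.

## 4 Discussion

For weak diffusion, the stable part of the bifurcation diagram is determined by three functions of position: $\mu_A$, $\mu_B$ and $\mu_M$. Local folds decide where tipping starts, and the sublevel sets of $\mu_M$ decide how far it spreads. Within this class of models, this answers the question about severity raised in [4].

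Two consequences concern early warning. First, $\mu_M$ depends on $f$ at all values between the two states, so it cannot be read off from the linearization about an untipped state. Second, every stable coexistence state recovers at the slow rate $\varepsilon$, even far from a tipping point.

The results have limits. The threshold $\varepsilon_0$ comes from compactness and is not explicit. We do not resolve the shrinking parameter windows around non-regular values, and we do not count unstable states. Assumption (S) excludes heterogeneities that destroy the S-shape somewhere. The proofs use the comparison principle, so they do not cover general multi-component models.

## Appendix A. Mathematical theory of stable states

Write $D=\varepsilon\nabla$. For $\mu$ in a compact set, the maximum principle gives $|y|\le K$ for all equilibria. Schauder estimates then bound each $D^jy$ uniformly in $\varepsilon$.

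Take equilibria along a sequence $\varepsilon\to0$, with parameters tending to $\mu$, and rescale by $\varepsilon$ around points tending to $x$. A subsequence converges smoothly on compact sets to a bounded solution of

$$
\Delta U+f_0(U)=0\ \text{ in }\mathbb R^n,\qquad f_0=f(\cdot,x;\mu). \tag{3}
$$

We call $U$ a *blow-up limit* at $x$. Near $\partial\Omega$ we use boundary normal coordinates, and extend a half-space limit by even reflection.

Limits of stable equilibria are stable:

$$
\int|\nabla\xi|^2-f_0'(U)\xi^2\ge0\qquad\text{for all }\xi\in C_c^\infty(\mathbb R^n).
$$

In the reflected case, add the inequalities for the two half-spaces. We pass to subsequences without further comment.

### A.1 The spatially homogeneous equation

Taking limits of translates shows that a bounded solution of (3) satisfies

$$
f_0(\inf U)\le0\le f_0(\sup U). \tag{4}
$$

So $U$ lies between the smallest and the largest zero of $f_0$.

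In one dimension, a bounded nonconstant stable solution is monotone, by Sturm comparison applied to $U'$. It therefore joins two zeros between which $f_0$ has integral zero. We use the following case of a published theorem.

**Liouville theorem** (Liu, Wang, Wei and Wu [15, Theorem 1.3]). *Suppose that $f_0\in C^1$ has finitely many zeros, all simple, and that $U''+f_0(U)=0$ has no bounded nonconstant stable solution on $\mathbb R$. Then every bounded stable solution of (3) is constant, in every dimension.*

For a bistable $f_0$ with $J\ne0$, the only bounded stable solutions are thus $y_A$ and $y_B$. The theorem does not apply at local folds. There we use a version of the sliding argument of Aronson and Weinberger [16].

**Lemma 4.** *Let $Z\subset\{\mu_M<\mu\}$ be compact. There is $\eta>0$ such that, for $x\in Z$, a solution of (3) with $|U|\le K$ and $U(0)\ge y_B-\eta$ is identically $y_B$.*

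*Proof.* Fix $x\in Z$. Since $\mu>\mu_M(x)$, we have $\int_y^{y_B}f_0>0$ for all $y<y_B$. Choose $\beta<y_B$ close to $y_B$, and then a small $\gamma>0$, such that $f_0>0$ on $[\beta,y_B)$, $f_0(\beta)>\gamma$, and

$$
\int_y^\beta(f_0-\gamma)>0\qquad\text{for }-K-1\le y<\beta .
$$

The solution of $w''+f_0(w)=\gamma$ with $w(0)=\beta$ and $w'(0)=0$ decreases to $-K-1$ in a finite time $T$. For large $R$, the $C^{1,1}$ function $v(z)=w((|z|-R)_+)$ satisfies $\Delta v+f_0(v)\ge\gamma/2$ almost everywhere in $|z|<R+T$.

Apply Harnack's inequality to $y_B-U\ge0$. For small $\eta$, it gives $U>\beta\ge v$ on this ball. Now translate $v$ continuously. It cannot touch $U$ on the boundary sphere, where $v=-K-1$, or inside, by the strong maximum principle. Hence $U>\beta$ everywhere, and (4) gives $U\equiv y_B$.

The same $v$ and $\eta$ work for nearby $x$. A finite cover of $Z$ completes the proof. ∎

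### A.2 The heterogeneous equation: location and existence of stable states

**Lemma 5.** *Consider stable equilibria with $\varepsilon\to0$ and parameters tending to a regular $\mu$. Along a subsequence, there is an assignment $\sigma$, reversing only free cells, such that $y\to y_{\sigma(C)}$ locally uniformly in each cell $C$.*

*Proof.* In a free cell, all blow-up limits equal $y_A$ or $y_B$, by the Liouville theorem. On a compact connected subset, $y$ is therefore uniformly close to one of these two separated states.

Now let $P$ favour $B$ and not be free. It contains a point $x_0$ with $\mu_A(x_0)<\mu$, and (4) gives $y(x_0)\to y_B(x_0)$. Let $Z\subset P$ be compact and connected, with $x_0\in Z$. By (4), $y\le y_B+o(1)$ on $Z$.

If $y$ did not converge uniformly to $y_B$ on $Z$, connectedness would give points where $y_B-y=\eta'$, for a fixed $\eta'\in(0,\eta]$. Blowing up there contradicts Lemma 4. Cells favouring $A$ are treated symmetrically. ∎

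Arguing by contradiction gives a uniform version. Given $\delta>0$ and a compact interval of regular values, every stable equilibrium with small enough $\varepsilon$ has an assignment $\sigma$ with

$$
|y-Y_\sigma|<\delta\quad\text{on }\{|\mu_M-\mu|\ge\delta\}. \tag{5}
$$

For small $\delta$, this assignment is unique, and it is constant along continuous families of stable equilibria.

**Lemma 6.** *Let $\mu$ be regular. For small $\varepsilon$, every pattern $\sigma$ is the assignment of a stable equilibrium.*

*Proof.* We use minimization, as in [10, 11]. The reversed cells have disjoint closures. Choose disjoint connected neighbourhoods $O_C$ of these closures, so small that the local dynamics are bistable on $O_C$ and that $O_C$ meets only $C$ and its adjacent cells. Those adjacent cells have the same state as $C$.

If $\sigma(C)=B$, add to $f$ a smooth nonnegative function with compact support in $\{x\in O_C,\ y_U<y<y_B\}$. Take it so large that the new integral from $y_A$ to $y_B$ is positive throughout $O_C$. If $\sigma(C)=A$, make the symmetric modification.

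Call the result $\tilde f$, and let $\tilde V_y=\tilde f$. The function $\tilde f$ has the same zeros as $f$. For $x\notin M$, the unique global maximum of $\tilde V(\cdot,x)$ is at $Y_\sigma(x)$.

Minimize

$$
\int_\Omega\tfrac{\varepsilon^2}{2}|\nabla y|^2-\tilde V(y,x)
$$

over $H^1$ functions with $|y|\le K$. Truncation at $\pm K$ lowers this energy, so the minimizer $y$ is a stable solution of the modified equation. Comparison with smooth approximations of $Y_\sigma$ gives $\int[\tilde V(Y_\sigma,x)-\tilde V(y,x)]\to0$. Thus $y\to Y_\sigma$ in measure.

The Liouville theorem applies to $\tilde f$ at every point of $O_C$. As in Lemma 5, the convergence is therefore locally uniform there. For small $\varepsilon$, the graph of $y$ avoids the supports of the modifications. Hence $y$ is a stable equilibrium of (1), with assignment $\sigma$. ∎

### A.3 The heterogeneous equation: recovery rates

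This is the central estimate.

**Proposition 7.** *Consider stable equilibria with $\varepsilon\to0$ and parameters tending to a regular $\mu$. Then $\liminf\lambda/\varepsilon>0$. If the sequence has a nonconstant blow-up limit, then $\lambda=O(\varepsilon)$ along the corresponding subsequence.*

*Proof.* Let $\sigma$ be given by Lemma 5. Let $\varphi>0$ be the principal eigenfunction, with $\int\varphi=1$, and write $\langle w\rangle=\int_\Omega\varphi w$.

Since $0\le\lambda\le\sup|f_y|$, Harnack's inequality for the Neumann problem gives $\varphi(x)\le C\varphi(x')$ whenever $\operatorname{dist}(x,x')\le\varepsilon$. In particular, $\varepsilon\int_{\partial\Omega}\varphi\le C$. Green's formula then gives, for smooth $\psi$,

$$
\big|\langle L\psi\rangle+\lambda\langle\psi\rangle\big|\le C\varepsilon\sup_{\partial\Omega}|\partial_n\psi|. \tag{6}
$$

*Step 1: the solution is flat on average.* We use a weighted form of the Sternberg–Zumbrun inequality [17]. Set

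$$
q=(|Dy|^2+\varepsilon^2)^{1/2},\qquad \kappa=|Dy|^2|D^2y|^2-|D^2y\,Dy|^2\ge0 .
$$

Bochner's formula and the equation give

$$
q\,Lq=|D^2y|^2-|Dq|^2+\varepsilon^2f_y-\varepsilon\,Dy\cdot\nabla_xf+\varepsilon^2\operatorname{Ric}(Dy,Dy).
$$

Since $Dq=D^2y\,Dy/q$ and $\varepsilon\le q\le C$, it follows that $Lq\ge c\kappa-C\varepsilon$.

Differentiating the boundary condition along $\partial\Omega$ gives

$$
|\nabla^2y(n,e)|\le C|\nabla y|\qquad\text{for unit vectors }e\text{ tangent to }\partial\Omega. \tag{7}
$$

Hence $|\partial_nq|\le C$, and (6) yields

$$
\lambda\langle q\rangle+c\langle\kappa\rangle\le C\varepsilon. \tag{8}
$$

Let $\bar\kappa(x)=\varepsilon^{-n}\int_{B_\varepsilon(x)}\kappa$. By Harnack's inequality, we also have $\langle\bar\kappa\rangle\le C\varepsilon$.

*Step 2: a positivity principle.* Define the *flat profiles* as follows. At a point of a cell $C$, the only one is the constant $y_{\sigma(C)}$. At a point of $M$, they are the constants $y_A$, $y_B$ and all planar fronts joining them. Together with their base points, they form a compact set under local smooth convergence. All the constants among them have $f_y<0$.

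A blow-up limit $U$ around points where $\bar\kappa\to0$ is a flat profile. Off $M$, this follows from Lemma 5. On $M$, we argue as in [15]. The limit of $\kappa$ vanishes on an open set. If $\nabla U\equiv0$ there, unique continuation makes $U$ constant. Otherwise there is a ball on which $\nabla^2U$ is a multiple of $\nu\otimes\nu$, where $\nu=\nabla U/|\nabla U|$. Then $\nu$ is constant on that ball. For $e\perp\nu$, unique continuation applied to $\partial_eU$ gives $\partial_eU\equiv0$. So $U$ is one-dimensional and stable, hence a flat profile.

Now let $F$ be a continuous function of $x$, the parameter, and $(y,Dy,D^2y,D^3y)$. We claim that

$$
F>0\text{ on all flat profiles}\quad\Longrightarrow\quad\liminf\langle F\rangle>0. \tag{9}
$$

By compactness, $F\ge2c$ on flat profiles, for some $c>0$. There is then a $\Lambda$ with $F+\Lambda\bar\kappa\ge c$ on $\Omega$ for all small $\varepsilon$. Otherwise, since $F$ is bounded, there would be points with $F<c$ and $\bar\kappa\to0$, and blowing up there would give a contradiction. Averaging gives $\langle F\rangle\ge c-C\Lambda\varepsilon$, which proves (9).

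*Step 3: differentiation across $M$.* Choose a smooth vector field $X$ with $X\mu_M<0$ on $M$, as follows. In a thin boundary collar, with metric $dr^2+g_r$, take minus the gradient of $\mu_M|_{\partial\Omega}$, extended independently of $r$. Away from the boundary, take $-\nabla\mu_M$. Interpolate by a cutoff. This works because $\mu$ is regular.

Let $S$ be the symmetric part of $\nabla X$. On $\partial\Omega$, the field $X$ is tangent and commutes with $\partial_r$. Therefore

$$
\partial_n(Xy)=0,\qquad S(n,\cdot)=0\qquad\text{on }\partial\Omega. \tag{10}
$$

Applying $X$ to the equilibrium equation gives

$$
L(Xy)=-G+O(\varepsilon),\qquad G=X\cdot\nabla_xf-2\,S:D^2y .
$$

Since $|Xy|\le C/\varepsilon$, (6) and (10) give $\langle G\rangle\le C\lambda/\varepsilon+C\varepsilon$.

Next, for fixed smooth functions $h$ and $\ell$, consider the corrector

$$
\psi=h(y,x)+\ell(y,x)\,S(Dy,Dy).
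$$

It is bounded. Its normal derivative is also bounded. The only term that needs checking is $2\ell\varepsilon^2S(\nabla_n\nabla y,\nabla y)$. The normal part of $\nabla_n\nabla y$ drops out by (10), and the tangential part is bounded by (7). Hence (6) gives

$$
\langle G+L\psi\rangle\le C\lambda/\varepsilon+C\varepsilon. \tag{11}
$$

Moreover, $G+L\psi=F+O(\varepsilon)$, where $F$ is obtained by freezing all explicit dependence on $x$. By (9) and (11), the lower bound on $\lambda$ follows once we choose $h$ and $\ell$ so that $F>0$ on all flat profiles.

*Step 4: choice of the corrector.* It suffices to do this at one base point $x_0$. Positivity then persists at nearby points, by compactness. The local choices can be combined by a partition of unity, because $F$ is affine in $(h(\cdot,x),\ell(\cdot,x))$.

If $x_0\notin M$, take $\ell=0$ and $h$ a large negative constant. Then $F=X\cdot\nabla_xf+f_yh>0$.

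Let $x_0\in M$. Put $a=y_A$, $b=y_B$, $W(y)=-\int_a^yf_0$ and $p=\sqrt{2W}$. The function $p$ is smooth on $[a,b]$, because $W$ has nondegenerate double zeros at the endpoints. A front $U(z)$, where $z$ is the coordinate in a unit direction $\nu$, satisfies $U'=p(U)$ and $U''=-f_0(U)$.

The operator $\Delta+f_0'(U)$ maps $h(U)$ to $(\mathcal Lh)(U)$, where

$$
\mathcal Lh=2Wh''-f_0h'+f_0'h=(2Wh'+f_0h)'=\big(p^3(h/p)'\big)'.
$$

So, as a function of the value $y$ of the front,

$$
F=G_0+\mathcal Lh+S(\nu,\nu)\big[2f_0+\mathcal L(2W\ell)\big],\qquad G_0=X\cdot\nabla_xf(\cdot,x_0;\mu). \tag{12}
$$

At $y=a$ and $y=b$, this formula gives the values of $F$ on the two constants.

The mean $\bar G$ of $G_0$ over $[a,b]$ is positive, because

$$
\int_a^bG_0\,dy=XJ=-J_\mu\,X\mu_M>0 .
$$

At the endpoints, $\mathcal Lh=f_0'h$ with $f_0'\ne0$. We can therefore choose an affine $h_0$ such that $\rho=G_0-\bar G+\mathcal Lh_0$ vanishes at $a$ and $b$. Also $\int_a^b\rho=0$, since $2Wh_0'+f_0h_0$ vanishes at both endpoints.

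Approximate $\rho$ uniformly by $\tilde\rho\in C_c^\infty(a,b)$ with zero integral, and set

$$
h_1(y)=-p(y)\int_a^y p(s)^{-3}\int_a^s\tilde\rho(s')\,ds'\,ds .
$$

This function vanishes near $a$ and is a multiple of $p$ near $b$, so it is smooth on $[a,b]$. It satisfies $\mathcal Lh_1=-\tilde\rho$. With $h=h_0+h_1$, extended smoothly to $\mathbb R$, the sum $G_0+\mathcal Lh$ is as close to $\bar G$ as we wish, uniformly on $[a,b]$.

For the bracket in (12), note that $(\partial_z^2+f_0'(U))(zU')=-2f_0(U)$. Let $\chi$ be a compactly supported cutoff equal to one near zero. Define $\ell\in C_c^\infty(a,b)$ by

$$
(2W\ell)(U(z))=\chi(z/R)\,zU'(z).
$$

Since $U'$ and $U''$ decay exponentially, the bracket tends to zero uniformly as $R\to\infty$. We can thus arrange $F\ge\bar G/2$ for all $y\in[a,b]$ and all $\nu$. This proves the lower bound.

*Step 5: the upper bound.* Let $U$ be a nonconstant blow-up limit, with $\partial_eU\not\equiv0$. For $\xi=e^{-\delta|z|}\partial_eU$, integration by parts gives

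$$
\int|\nabla\xi|^2-f_0'(U)\xi^2=\delta^2\int\xi^2 .
$$

Truncating $\xi$ and using it as a test function shows that $\limsup\lambda\le\delta^2$. Hence $\lambda\to0$.

For large $\Lambda$, the function $-f_y+\Lambda|Dy|$ is positive on all flat profiles. Also $\langle-f_y\rangle=\lambda\to0$, by (6) with $\psi=1$. So (9) gives $\liminf\langle q\rangle>0$, and (8) gives $\lambda\le C\varepsilon$. ∎

### A.4 The heterogeneous equation: classification

We now prove Theorem 1. Let $I'$ be a compact interval of regular values with $I$ in its interior.

**Branches.** By Proposition 7, for small $\varepsilon$ every stable equilibrium with $\mu\in I'$ has $\lambda\ge c\varepsilon>0$. The implicit function theorem continues it locally through stable equilibria. At fixed $\varepsilon$, the set of stable equilibria with $\mu\in I'$ is compact. It therefore consists of finitely many disjoint smooth branches, each defined on all of $I'$.

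Along a branch, $-L\,\partial_\mu y=f_\mu>0$ and $\lambda>0$. The maximum principle gives $\partial_\mu y>0$. By (5), each branch has a single assignment $\sigma$.

**The assignment is a pattern.** Suppose that adjacent cells $P$ and $N$ are both reversed, so that $\sigma(P)=A$ and $\sigma(N)=B$. Fix $\mu\in I$ and a small $s>0$. Choose a point $x$ near their common boundary with $\mu_M(x)=\mu+s$. It lies in $N$ at parameter $\mu$, and in $P$ at parameter $\mu+2s$. By (5),

$$
y(x;\mu)=y_B(x;\mu)+o(1),\qquad y(x;\mu+2s)=y_A(x;\mu+2s)+o(1).
$$

The upper branch of the S-curve lies strictly above the whole lower branch. This contradicts $\partial_\mu y>0$.

**There are no hidden layers.** Let $x\in M(\mu)$ lie between two cells in the same state, say $B$. It lies inside one of them at $\mu-s$, and inside the other at $\mu+s$. For $(x',\mu')$ near $(x,\mu)$, monotonicity and (5) give

$$
y_B(x';\mu-s)-o(1)\le y(x';\mu')\le y_B(x';\mu+s)+o(1).
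$$

Since $s$ is arbitrary, this proves the convergence claimed in part 1.

**Part 2.** If $\Gamma_\sigma=\emptyset$, the convergence is uniform on $\Omega$, so $\lambda\ge\min(-f_y)\ge c$. Otherwise, $y$ takes the value $(y_A+y_U)/2$ on a short path across $\Gamma_\sigma$. A blow-up limit there is nonconstant, and Proposition 7 applies.

Uniqueness rests on two comparisons.

**Lemma 8.** *Let $\mu_0<\mu_1$ be regular. Let $y$ and $z$ be stable equilibria at $\mu_0$ and $\mu_1$, with patterns $\sigma$ and $\tau$. Let $B_0$ be the union of the cells with $\sigma=B$. If $\tau=B$ on every cell meeting $B_0$, then $y<z$ for small $\varepsilon$.*

*Proof.* Otherwise, there are points tending to some $x$ at which $y\ge z$.

Suppose that $x\in\bar B_0$. If $x\notin M(\mu_1)$, its cell at $\mu_1$ is open and so meets $B_0$. If $x\in M(\mu_1)$, then $x\notin M(\mu_0)$, so $x\in B_0$ and both neighbouring cells meet $B_0$. In either case, $z\to y_B(\cdot;\mu_1)$ uniformly near $x$. By (4), the limit of the values of $y$ is at most the largest zero of $f(\cdot,x;\mu_0)$. That zero is less than $y_B(x;\mu_1)$, a contradiction.

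If $x\notin\bar B_0$, then $y\to y_A(\cdot;\mu_0)$ uniformly near $x$. This value lies below every zero of $f(\cdot,x;\mu_1)$, and (4) again gives a contradiction. ∎

The second comparison is Serrin's sweeping principle (see [18]). Let $w$ be any equilibrium at $\mu$, and let $z$ be a stable branch. Then

$$
w\le z(\cdot;\mu')\text{ for some }\mu'\ge\mu\quad\Longrightarrow\quad w\le z(\cdot;\mu). \tag{13}
$$

Indeed, if the least such $\mu'$ exceeded $\mu$, the strict supersolution $z(\cdot;\mu')$ would touch $w$. The strong maximum principle and Hopf's lemma forbid this. The same statement holds with all inequalities reversed.

**Parts 1 and 3.** Let $y$ and $z$ be branches with patterns $\sigma\le\tau$. Fix $\mu_0\in I$, and choose $\mu_1\in I'$ slightly larger.

A cell $N$ at $\mu_1$ that favours $A$ lies inside the corresponding cell at $\mu_0$. A cell $P$ at $\mu_1$ that favours $B$ meets only the corresponding cell at $\mu_0$ and its neighbours $N$. For these neighbours, $\sigma(N)\le\sigma(P)$, because $\sigma$ is a pattern. So Lemma 8 applies, and (13) gives $y(\cdot;\mu_0)\le z(\cdot;\mu_0)$.

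If $\sigma=\tau$, we may interchange $y$ and $z$, so the branches coincide. With Lemma 6, this proves part 1.

If $\sigma\ne\tau$, the strong maximum principle prevents the ordered branches from touching, so they remain ordered throughout $I$. The converse implication in part 3 follows from (5).

**Part 4.** At parameter $\mu$, the solution starting at $y_\sigma(\cdot;\mu_-)$ increases to an equilibrium, and the one starting at $y_\sigma(\cdot;\mu_+)$ decreases to an equilibrium. By (13) and its reverse, both limits equal $y_\sigma(\cdot;\mu)$. The comparison principle covers all initial data in between. ∎

## Appendix B. Details of the tipping rule

We prove Theorem 2. First we check that $\tau$ is a pattern.

Let $P$ favour $B$ at $\mu_1$, with $\tau(P)=A$. Then $\mu_A\ge\mu_1$ on $\bar P$, so $P$ is free by regularity.

Let $N$ favour $A$ at $\mu_1$, with $\tau(N)=B$. On $N$ we have $\mu_A>\mu_M>\mu_1$, so $N$ must meet $B_0$. Its closure lies in a single cell $N_0$ at $\mu_0$, which favours $A$ and is contained in $B_0$. Thus $N_0$ is reversed, hence free, and so $N$ is free too. Every cell adjacent to $N$ meets the open set $N_0$, and is therefore in its favoured state $B$. So $\tau$ is a pattern.

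By Lemma 8, $y_\sigma(\cdot;\mu_0)<y_\tau(\cdot;\mu_1)$ for small $\varepsilon$. For the forced equation, these functions are a subsolution and a supersolution. Comparing $y(t+s)$ with $y(t)$ shows that the solution is nondecreasing in time. By parabolic regularity, it converges uniformly to an equilibrium $y_\infty$ at $\mu_1$, with

$$
y_\sigma(\cdot;\mu_0)\le y_\infty\le y_\tau(\cdot;\mu_1).
$$

This limit is stable. To see this, put $w=y_\infty-y\ge0$. Since $\mu(t)\le\mu_1$, we have $w_t\ge\varepsilon^2\Delta w+c(x,t)w$, where $c\to f_y(y_\infty,x;\mu_1)$ uniformly. Also $w(0)\not\equiv0$, so $w>0$ for $t>0$. With $\varphi$ the principal eigenfunction at $y_\infty$,

$$
\frac{d}{dt}\int\varphi w\ge(-\lambda-o(1))\int\varphi w\qquad\text{as }t\to\infty .
$$

Since $w\to0$, we must have $\lambda\ge0$.

Theorem 1 now gives $y_\infty=y_{\tau'}(\cdot;\mu_1)$ for a pattern $\tau'\le\tau$. Every cell meeting $B_0$ has $\tau'=B$, by (5) and $y_\infty\ge y_\sigma(\cdot;\mu_0)$. Every cell meeting $\{\mu_A<\mu_1\}$ favours $B$ and is not free, so it also has $\tau'=B$. Hence $\tau'=\tau$. No restriction on $\varepsilon$ involved the forcing. ∎
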